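\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{chunk}[thm]{}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\hh}{H}

\begin{document}

\title[Depth of tensor powers and flatness]{Depth of tensor powers and flatness\\ of noetherian algebras}
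\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a regular domain of dimension $d\geq 1$ that contains a field, is unramified, or is essentially smooth over a Dedekind domain. Let $M$ be a finitely generated module over an arbitrary noetherian $R$-algebra. We prove that $M$ is flat over $R$ if and only if its $d$th tensor power is torsion-free. For these rings this answers a question of Avramov and Iyengar, who treated $d\leq 2$; the general ramified case is not settled here. We also determine exactly when a tensor product of such modules is torsion-free, and show that Tor is rigid on them.
\end{abstract}

\maketitle

\section{Introduction}

We study the following question, which Avramov and Iyengar left open in their work on flatness.

\begin{ques}[{\cite[\S5]{AI}}]\label{que}
Let $R$ be a regular ring of finite Krull dimension, let $A$ be a noetherian $R$-algebra, and let $M$ be a finitely generated $A$-module. Assume $M^{\otimes n}=M\otimes_R\cdots\otimes_RM$ is torsion-free over $R$ for some positive integer $n\geq\dim(R)$. Must $M$ be flat over $R$?
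\end{ques}

For $A=R$ the answer is yes, by theorems of Auslander \cite[3.2]{Au} and Lichtenbaum \cite[Corollary 3]{Li}. Vasconcelos \cite[6.1, 6.2]{Va} obtained the case $M=A$ in dimension two, and conjectured it in all dimensions for algebras essentially of finite type. Galligo and Kwieci\'nski \cite{GK} and Adamus, Bierstone and Milman \cite{ABM} studied this conjecture over $\mathbb C$ by analytic methods. Avramov and Iyengar \cite[4.1]{AI} then gave a positive answer when $R$ is essentially smooth over a field and $A$ is essentially of finite type over $R$.

Our concern is the finite type hypothesis, which excludes completions, power series rings and analytic algebras. Without it, Question \ref{que} is answered in \cite[5.1]{AI} for $\dim(R)\leq 2$. We know of no answer in higher dimension, even for $R=\mathbb C[x,y,z]$. The earlier proofs in higher dimension work with finitely generated modules over a noetherian tensor power of $A$, algebraic or analytic. For a general $A$ the ring $A\otimes_RA$ is not noetherian, and completing it can erase all the torsion; see Example \ref{egcurve}. We prove:

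\begin{thm}\label{thmintro}
Let $R$ be a regular domain of finite Krull dimension. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $R$ contains a field.
\item $R/pR$ is regular for each prime number $p$ (e.g., $R$ is an unramified regular local ring).
\item $R$ is essentially smooth over a Dedekind domain.
\end{enumerate}
Let $M$ be a finitely generated module over a noetherian $R$-algebra, and let $n\geq\dim(R)$ be a positive integer. Then $M$ is flat over $R$ if and only if $M^{\otimes n}$ is torsion-free over $R$.
\end{thm}

A regular ring is a finite product of regular domains, so Question \ref{que} is settled in equal characteristic. In mixed characteristic our answer is incomplete: the method does not reach ramified rings such as $\mathbb Z_p[[x,y,z]]/(p-xyz)$. The bound on $n$ is sharp, and the noetherian hypothesis is needed even when $M$ is torsion-free; see Examples \ref{egsharp} and \ref{egZ}.

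Our approach has a parallel in work of Celikbas, Sadeghi and Takahashi \cite[3.7, 3.8]{CST}. When the higher Tor modules have finite length, they convert a lower bound on $\depth(M\otimes_RN)$ into the vanishing of Tor for an auxiliary module, and then appeal to rigidity. Their auxiliary module is built from a finite projective hull and successive embeddings in free modules, which are not available to us. We use top local cohomology instead. If $(R,\fm)$ is regular local of dimension $d$ and the higher Tor modules are supported at $\fm$, then
\[
\hh^0_\fm(M_1\otimes_R\cdots\otimes_RM_n)\cong\Tor_d^R(\hh^d_\fm(R),M_1,\dots,M_n).
\]
The main work is to show that the vanishing of this one module forces the vanishing of all the higher ones. We do so in Proposition \ref{proprigid}, using the equivalence between torsion and complete complexes \cite{DG,GM}.

The argument also extends \cite[1.1, 2.1(1)]{AI} to arbitrary noetherian algebras; see Corollaries \ref{corind} and \ref{corrigid}.

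\begin{cor}
Let $R$ be as in Theorem \ref{thmintro}, and let $M$ and $N$ be finitely generated modules over noetherian $R$-algebras. If $M\otimes_RN$ is torsion-free, then $\Tor^R_j(M,N)=0$ for all $j\geq1$. If $\Tor_i^R(M,N)=0$ for some $i\geq 0$, then $\Tor^R_j(M,N)=0$ for all $j\geq i$.
\end{cor}

\section{Definitions and Preliminary Results}

\begin{chunk}\textbf{Convention.}
Rings are commutative, and $R$ is a regular noetherian domain. Modules need not be finitely generated. We write $\kappa(\fp)$ for the residue field of $R_\fp$ and $T(M)$ for the $R$-torsion submodule of $M$.

Complexes are indexed cohomologically, with $\hh_j=\hh^{-j}$. We write $X\in\D^{\leq a}$ if $\hh^j(X)=0$ for $j>a$, and define $\D^{\geq a}$ similarly. Put
\[
\Tor_j^R(M_1,\dots,M_n)=\hh_j(M_1\Lt_R\cdots\Lt_RM_n).
\]
For $j\geq1$ this is a torsion module. If it vanishes for all $j\geq 1$, the $M_i$ are \emph{Tor-independent}. We set $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.
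\end{chunk}

\begin{chunk}\label{kos}\textbf{Koszul complexes.}
For a sequence $f=f_1,\dots,f_m$ and a complex $X$, let $K(f;X)$ be the tensor product of $X$ with the Koszul complex on $f$, the latter placed in degrees $-m,\dots,0$. We write $f^t=f_1^t,\dots,f_m^t$. For one element $g$ there are exact sequences
\begin{equation}\label{eqkos}
0\to\hh^j(X)/g\hh^j(X)\to\hh^j(K(g;X))\to(0:_{\hh^{j+1}(X)}g)\to0 .
\end{equation}
An inverse system $\{H_t\}$ is \emph{pro-zero} if for each $t$ some transition map $H_u\to H_t$ is zero.
\end{chunk}

\begin{chunk}\label{noeth}\textbf{Modules of noetherian type.}
We say that an $R$-module $M$ is of \emph{noetherian type} if it is a finitely generated module over some noetherian $R$-algebra $A$. Then $M_\fp$ is of noetherian type over $R_\fp$. Every $A$-subquotient of $M$, for instance $T(M)$ or $M/T(M)$, is of noetherian type over $R$. We need three facts.
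\begin{enumerate}[\rm(i)]
\item If $M\otimes_R\kappa(\fp)=0$, then $\Tor_j^R(M,\kappa(\fp))=0$ for all $j$. Indeed, by Nakayama's lemma there is an $a\in\fp A_\fp$ with $(1-a)M_\fp=0$, and both $a$ and $1-a$ annihilate these Tor modules.
\item If $\Tor_1^R(M,\kappa(\fp))=0$ for all primes $\fp$, then $M$ is flat over $R$. This is the local criterion of flatness \cite[22.3]{Ma}, applied at each prime of $A$.
\item For any finite sequence $f$ in $R$ and any $j\geq1$, the system $\{\hh_j(K(f^t;M))\}_t$ is pro-zero; apply \cite[Lemma 2.5]{Ha} over $A$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{unram}\textbf{Weakly unramified rings.}
A \emph{model} of a regular local ring $(R,\fm)$ is a flat local homomorphism $R\to S=V[[x_1,\dots,x_r]]$ such that $S/\fm S$ is artinian. Here $V$ must be a field, or a complete discrete valuation ring with a uniformizer $\pi$ that lies in $R$. We call a regular domain $R$ \emph{weakly unramified} if $R_\fp$ has a model for every prime $\fp$.

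The rings in Theorem \ref{thmintro} are weakly unramified. In cases (i) and (ii), each $R_\fp$ contains a field or is unramified, so its completion is a model by Cohen's structure theorem \cite[29.7]{Ma}.

In case (iii) we may assume that $\fp$ lies over a nonzero prime of the Dedekind domain, as otherwise $R_\fp$ contains a field. Then $R_\fp$ is essentially smooth over a discrete valuation ring $V_0$ with uniformizer $\pi\in\fp R_\fp$. By \cite[29.1]{Ma}, $V_0$ lies in a discrete valuation ring $V_1$ with uniformizer $\pi$ and perfect residue field. The ring $R_\fp\otimes_{V_0}V_1$ is essentially smooth over $V_1$ and faithfully flat over $R_\fp$. Let $S$ be the completion of its localization at a prime minimal over the extension of $\fp$. Then $S$ and $S/\pi S$ are regular, and $R_\fp\to S$ is flat and local with artinian closed fiber.

Choose a complete discrete valuation ring $V\supseteq V_1$ with uniformizer $\pi$ and the same residue field as $S$. The residue field extension of $V_1\to V$ is separable, so $V$ is formally smooth over $V_1$ \cite[26.9, 28.10]{Ma}. Hence there is a $V_1$-algebra map $V\to S$ that is the identity on residue fields. Lifting a regular system of parameters of $S/\pi S$ gives $S\cong V[[x_1,\dots,x_r]]$.
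\end{chunk}

\begin{chunk}\label{depth}\textbf{Depth and codepth.}
Following \cite[\S4]{AI}, the \emph{codepth} of an $R$-module $M$ at a prime $\fp$ is
\[
c_\fp(M)=\sup\{j\mid\Tor_j^R(M,\kappa(\fp))\neq0\}.
\]
Assume $(R,\fm,k)$ is local of dimension $d$, and let $X$ be a complex with bounded homology. Set $\depth(X)=\inf\{j\mid\hh^j_\fm(X)\neq0\}$. Depth can also be computed by Koszul homology \cite[2.1]{FI}, so $\depth(X)=d-\sup\{j\mid \hh_j(k\Lt_RX)\neq0\}$. The K\"unneth formula over $k$ now gives, for arbitrary modules $M_i$,
\begin{equation}\label{eqdepth}
\depth(M_1\Lt_R\cdots\Lt_RM_n)=d-\sum_{i=1}^nc_\fm(M_i).
\end{equation}

Assume in addition that $\hh_j(X)$ is $\fm$-power torsion for all $j>i$. Then
\begin{equation}\label{eqrows}
\hh^{-i}_\fm(X)\cong\Gamma_\fm(\hh_i(X))\quad\text{and}\quad\hh^{-j}_\fm(X)\cong\hh_j(X)\ \text{ for all } j>i.
\end{equation}
This follows from the spectral sequence $\hh^p_\fm(\hh_q(X))\Rightarrow\hh^{p-q}_\fm(X)$, whose terms with $p\geq1$ and $q>i$ vanish.
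\end{chunk}

\begin{chunk}\label{change}\textbf{Change of rings.}
Let $P$ be a noetherian ring, $S$ its completion at an ideal $\fa$, and $U_1,\dots,U_n$ complexes of $S$-modules. Then
\begin{equation}\label{eqchange}
\RG_\fa(U_1\Lt_P\cdots\Lt_PU_n)\simeq\RG_\fa(U_1\Lt_S\cdots\Lt_SU_n).
\end{equation}
To see this, let $U$ be a complex of $S$-modules. The map $U\to U\otimes_PS$ becomes an isomorphism under $\RG_\fa$, because $S$ is flat over $P$ and $-\otimes_PS$ does not change $\fa$-power torsion modules. So the same holds for its left inverse, the multiplication map $U\otimes_PS\to U$. Since $U\Lt_PU'\simeq(U\otimes_PS)\Lt_SU'$ and $\RG_\fa$ commutes with derived tensor products, \eqref{eqchange} follows by induction on $n$.
\end{chunk}

\begin{chunk}\label{compl}\textbf{Derived completion.} (\cite{DG,GM}, \cite[Tags 091N, 0A6V]{St})
Let $B$ be a noetherian ring and $I$ the ideal generated by a sequence $f$. The derived $I$-completion of a complex $X$ is $X^\wedge=\mathbf R\!\varprojlim_tK(f^t;X)$. This is an exact functor on the derived category of $B$. It depends only on $I$, and it may be computed by completing successively at ideals whose sum is $I$. A complex is derived complete if and only if its cohomology modules are, and a module annihilated by $I$ is derived $I$-complete. Moreover:
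\begin{enumerate}[\rm(i)]
\item $K(f;X)\simeq K(f;X^\wedge)$.
\item If $g$ is a finite sequence in $I$ and $\hh^j(K(g;X^\wedge))=0$, then $\hh^j(X^\wedge)=0$. This follows from \eqref{eqkos} and Nakayama's lemma for derived complete modules.
\item $(\RG_IX)^\wedge\simeq X^\wedge$, and derived completion is fully faithful on complexes whose cohomology is $I$-power torsion.
\end{enumerate}
\end{chunk}

\section{Main result}

This section is devoted to the following criterion. Theorem \ref{thmintro} is deduced from it in Section 4.

\begin{thm}\label{main}
Let $R$ be a weakly unramified regular domain and let $M_1,\dots,M_n$ be $R$-modules of noetherian type. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $M_1\otimes_R\cdots\otimes_RM_n$ is torsion-free.
\item $M_1\otimes_R\cdots\otimes_RM_n$ is torsion-free and the $M_i$ are Tor-independent.
\item $\sum_i c_\fp(M_i)<\hgt(\fp)$ for every nonzero prime $\fp$.
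\item $\sum_i\depth_{R_\fp}((M_i)_\fp)>(n-1)\hgt(\fp)$ for every nonzero prime $\fp$.
\end{enumerate}
\end{thm}

The substance of the theorem is (i)$\Longrightarrow$(iii). For algebras essentially of finite type, the corresponding step in \cite{AI} uses a theorem of Huneke and Wiegand \cite[6.3]{HW} on the Koszul homology of finitely generated modules. Our first lemma takes the place of that theorem. It assumes no finite generation, only a bound on a derived completion.

\begin{lem}\label{lemgap}
Let $I$ be an ideal of a noetherian ring $B$, let $y=y_1,\dots,y_m$ be a sequence in $I$, and let $a$ be an integer. Let $Y$ be a complex of $B$-modules with $I$-power torsion cohomology. Assume:
\begin{enumerate}[\rm(i)]
\item $Y^\wedge\in\D^{\geq a}$.
\item $\hh^a(K(y;Y))=0$.
\end{enumerate}
Then $Y\in\D^{\geq a+m+1}$, and hence $K(y;Y)\in\D^{\geq a+1}$.
\end{lem}

\begin{proof}
Put $b=a+m$, and write $K_l(-)=K(y_1,\dots,y_l;-)$ for $0\leq l\leq m$. We first show that
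\begin{equation}\label{eqgap}
\hh^{b-l}(K_l(Y))=0\quad\text{for }0\leq l\leq m.
\end{equation}
For $l=m$ this is (ii). If it holds for some $l\geq1$, then $y_l$ acts injectively on $\hh^{b-l+1}(K_{l-1}(Y))$ by \eqref{eqkos}. That module is $I$-power torsion, so it is zero. This proves \eqref{eqgap}.

Consider the truncation triangle $Y'\xrightarrow{\iota}Y\to Y''$, where $Y'=\tau_{\leq b}Y$ and $Y''=\tau_{\geq b+1}Y$. We have $K_l(Y'')\in\D^{\geq b+1-l}$. Hence $\hh^{b-l}(K_l(Y'))$ embeds in $\hh^{b-l}(K_l(Y))$, and vanishes by \eqref{eqgap}.

We claim that $K_l(Y')\in\D^{\leq b-l-1}$ for $0\leq l\leq m$. For $l=0$ this holds because $Y'\in\D^{\leq b}$ and $\hh^b(Y')=0$. If $K_{l-1}(Y')\in\D^{\leq b-l}$, then $K_l(Y')\in\D^{\leq b-l}$ by \eqref{eqkos}. We have just seen that its cohomology in degree $b-l$ is zero, so the claim follows by induction.

In particular $K(y;Y')\in\D^{\leq a-1}$. Extend $y$ to a sequence $f$ that generates $I$. Then $K(f;Y')\in\D^{\leq a-1}$, and so $(Y')^\wedge\in\D^{\leq a-1}$ by (\ref{compl})(i, ii). Hypothesis (i) and (\ref{compl})(iii) now give, in the derived category of $B$,
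\[
\Hom(Y',Y)\cong\Hom((Y')^\wedge,Y^\wedge)=0.
\]
Thus $\iota=0$. But $\hh^j(\iota)$ is an isomorphism for $j\leq b$. Therefore $\hh^j(Y)=0$ for all $j\leq b$.
\end{proof}

We shall apply Lemma \ref{lemgap} after a reduction to the diagonal, as in \cite[Chapter V]{Se} and \cite{Au}. The notation is as follows.

\begin{chunk}\label{setup}\textbf{Setup.}
Let $(R,\fm)$ be a regular local ring with a model $R\to S=V[[x_1,\dots,x_r]]$. Let $k$ be the residue field of $V$, and put $\pi=0$ if $V$ is a field. For an $R$-module $L$ write $L_S=L\otimes_RS$.

The ring $S$ is the completion of $P=V[x_1,\dots,x_r]$ at $\fa=(\pi,x_1,\dots,x_r)$. Let
\[
B=P\otimes_V\cdots\otimes_VP=V[x_{ij}\mid 1\leq i\leq n,\ 1\leq j\leq r],
\]
and let $I$ be the ideal generated by $\pi$ and all the $x_{ij}$. Derived completions are taken at $I$.

Given $R$-modules $M_1,\dots,M_n$, choose $P$-free resolutions $F_i$ of $(M_i)_S$ and set $W=F_1\otimes_V\cdots\otimes_VF_n$. This complex of free $B$-modules represents $(M_1)_S\Lt_V\cdots\Lt_V(M_n)_S$. If $V$ is a field, put $s=0$. Otherwise let $s$ be the number of indices $i$ such that $\pi$ is a zerodivisor on $M_i$.
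\end{chunk}

The next lemma is the only place in the proof of Proposition \ref{proprigid} where the noetherian hypothesis enters. It is applied to one factor at a time.

\begin{lem}\label{lemcompl}
In the setting of {\rm(\ref{setup})}, assume each $M_i$ is of noetherian type. Then $W^\wedge\in\D^{\geq\min\{0,\,1-s\}}$.
\end{lem}

\begin{proof}
Let $L_1,\dots,L_n$ be any $R$-modules of noetherian type. Put $N_i=(L_i/\pi L_i)_S$, and consider the $B$-module $N=N_1\otimes_k\cdots\otimes_kN_n$. We first prove that
\begin{equation}\label{eqN}
N^\wedge\in\D^{\geq0}.
\end{equation}

Let $f$ be a sequence in $R$ that gives a system of parameters of $R/\pi R$. The map $R/\pi R\to \ol S=k[[x_1,\dots,x_r]]$ is flat and local with artinian closed fiber. So $f$ is a system of parameters of $\ol S$, and hence an $\ol S$-regular sequence. Thus
\[
\Tor_j^{\ol S}(\ol S/(f^t),N_i)\cong\hh_j(K(f^t;L_i/\pi L_i))\otimes_RS ,
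\]
compatibly with the transition maps. For $j\geq1$ this system is pro-zero by (\ref{noeth})(iii). The ideals $(f^t)$ and $(x_1^t,\dots,x_r^t)$ of $\ol S$ are cofinal. Hence $\{\hh_j(K(x_1^t,\dots,x_r^t;N_i))\}_t$ is pro-zero for $j\geq1$ as well.

Let $x$ be the sequence of all the $x_{ij}$. By the K\"unneth formula over $k$, the system $\{\hh_j(K(x^t;N))\}_t$ is pro-zero for $j\geq1$. Both $\varprojlim$ and $\varprojlim^1$ vanish on pro-zero systems, so $\mathbf R\!\varprojlim_tK(x^t;N)\in\D^{\geq0}$. This complex is the derived completion of $N$ at $(x)$. Its cohomology is annihilated by $\pi$, so completing it further at $\pi$ does not change it. This proves \eqref{eqN}.

If $V$ is a field, then $W\simeq N$ for $L_i=M_i$, and we are done. Assume $V$ is a discrete valuation ring. The $\pi$-power torsion submodule of $M_i$ is annihilated by a power of $\pi$. So $M_i$ has a finite filtration whose factors are of noetherian type, and each factor is annihilated by $\pi$ or has $\pi$ as a nonzerodivisor. We use the trivial filtration when $\pi$ is a nonzerodivisor on $M_i$. Then $W$ is a finite iterated extension of complexes
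\[
U=(L_1)_S\Lt_V\cdots\Lt_V(L_n)_S,
\]
in which $u\leq s$ of the modules $(L_i)_S$ are annihilated by $\pi$ and the others are $V$-flat. It suffices to show that $U^\wedge\in\D^{\geq\min\{0,1-u\}}$.

If $u=0$, then $U$ is a $V$-flat module and $K(\pi;U)\simeq N$. So $K(\pi;U^\wedge)\simeq N^\wedge$, and $U^\wedge\in\D^{\geq0}$ by \eqref{eqN} and (\ref{compl})(ii).

Suppose $u\geq1$. For $k$-vector spaces $G$ and $G'$, the module $\Tor_j^V(G,G')$ is naturally isomorphic to $G\otimes_kG'$ for $j=0,1$, and is zero otherwise. Therefore $U$ is a finite iterated extension of shifts $N[j]$ with $0\leq j\leq u-1$. Now \eqref{eqN} gives $U^\wedge\in\D^{\geq1-u}$.
\end{proof}

We can now prove the rigidity statement announced in the introduction.

\begin{prop}\label{proprigid}
In the setting of {\rm(\ref{setup})}, assume each $M_i$ is of noetherian type, and set $X=M_1\Lt_R\cdots\Lt_RM_n$. If $\hh^a_\fm(X)=0$ for some $a\leq\min\{0,1-s\}$, then $\hh^j_\fm(X)=0$ for all $j\leq a$.
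\end{prop}

\begin{proof}
The map $R\to S$ is flat, and $\fm S$ has the same radical as $\fa S$. Together with \eqref{eqchange} this gives
\[
\hh^j_\fm(X)\otimes_RS\cong\hh^j_\fa\big((M_1)_S\Lt_S\cdots\Lt_S(M_n)_S\big)\cong\hh^j_\fa(F_1\otimes_P\cdots\otimes_PF_n).
\]
Let $y$ consist of the elements $x_{ij}-x_{1j}$ with $i\geq2$. This is a $B$-regular sequence in $I$, with $B/(y)=P$ and $IP=\fa$. Hence
\[
F_1\otimes_P\cdots\otimes_PF_n\cong W\otimes_BP\simeq K(y;W).
\]
Setting $Y=\RG_I(W)$, we obtain
\[
\hh^j_\fm(X)\otimes_RS\cong\hh^j(K(y;Y))\quad\text{for all }j.
\]
In particular $\hh^a(K(y;Y))=0$. Also $Y^\wedge\simeq W^\wedge\in\D^{\geq a}$, by (\ref{compl})(iii) and Lemma \ref{lemcompl}. Lemma \ref{lemgap} shows that $K(y;Y)\in\D^{\geq a+1}$. The conclusion follows, since $S$ is faithfully flat over $R$.
\end{proof}

The easy direction of Theorem \ref{main} is a version of the usual acyclicity argument. It holds for all modules.

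\begin{lem}\label{lemacyclic}
Let $R$ be a regular domain and let $M_1,\dots,M_n$ be $R$-modules. Assume $\sum_ic_\fp(M_i)<\hgt(\fp)$ for every nonzero prime $\fp$. Then the $M_i$ are Tor-independent and their tensor product is torsion-free.
\end{lem}

\begin{proof}
Let $X$ be the derived tensor product, and put $H=T(\hh_0(X))\oplus\bigoplus_{j\geq1}\hh_j(X)$. Suppose $H\neq0$, and choose a prime $\fp$ minimal with $H_\fp\neq0$. Then $\fp\neq0$ because $H$ is torsion, and $H_\fp$ is $\fp R_\fp$-power torsion. By \eqref{eqrows} with $i=0$,
\[
\bigoplus_{j\leq0}\hh^j_{\fp R_\fp}(X_\fp)\cong H_\fp\neq0 .
\]
But $\depth(X_\fp)\geq1$ by \eqref{eqdepth}. This contradiction shows that $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (iii) and (iv) are equivalent, since $\depth_{R_\fp}(M_\fp)=\hgt(\fp)-c_\fp(M)$ for every module $M$. Lemma \ref{lemacyclic} gives (iii)$\Longrightarrow$(ii), and (ii)$\Longrightarrow$(i) is trivial. It remains to deduce (iii) from (i).

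Assume first that each $M_i$ is torsion-free, and let $X$ be their derived tensor product. Suppose (iii) fails, and let $\fp$ be minimal among the nonzero primes at which it fails. For each prime $\fq\subsetneq\fp$, Lemma \ref{lemacyclic} over $R_\fq$ shows that $\hh_j(X)_\fq=0$ for $j\geq1$. So $\hh_j(X_\fp)$ is $\fp R_\fp$-power torsion for $j\geq1$. By \eqref{eqrows} and (i),
\[
\hh^0_{\fp R_\fp}(X_\fp)\cong\Gamma_{\fp R_\fp}(\hh_0(X)_\fp)=0.
\]
Proposition \ref{proprigid} applies over $R_\fp$ with $s=a=0$, and gives $\depth(X_\fp)\geq1$. By \eqref{eqdepth}, the inequality in (iii) holds at $\fp$. This is a contradiction.

For the general case we remove torsion, as in \cite[3.1]{Au}. Put $\ol M_i=M_i/T(M_i)$. The surjection $\bigotimes_iM_i\to\bigotimes_i\ol M_i$ has torsion kernel, so it is bijective by (i). By the first case the $\ol M_i$ satisfy (iii), and hence they are Tor-independent. For each $i$ we therefore have an exact sequence
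\[
0\to T(M_i)\otimes_R\bigotimes_{j\neq i}\ol M_j\to M_i\otimes_R\bigotimes_{j\neq i}\ol M_j\to\bigotimes_j\ol M_j\to0 .
\]
The bijection above is the composite of a surjection onto the middle term and the map on the right. So the map on the right is bijective, and
\begin{equation}\label{eqtors}
T(M_i)\otimes_R\bigotimes_{j\neq i}\ol M_j=0 .
\end{equation}

Fix a nonzero prime $\fp$. If $M_i\otimes_R\kappa(\fp)=0$ for some $i$, then $c_\fp(M_i)=-\infty$ by (\ref{noeth})(i), and the inequality in (iii) holds at $\fp$. Otherwise $\bigotimes_j\ol M_j\cong\bigotimes_jM_j$ has nonzero fiber at $\fp$, so $\ol M_j\otimes_R\kappa(\fp)\neq0$ for all $j$. Then \eqref{eqtors} forces $T(M_i)\otimes_R\kappa(\fp)=0$ for all $i$. By (\ref{noeth})(i), all the modules $\Tor^R_j(T(M_i),\kappa(\fp))$ vanish. Hence $c_\fp(M_i)=c_\fp(\ol M_i)$ for all $i$, and again the inequality holds at $\fp$.
\end{proof}

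A model is needed only to make the diagonal a regular immersion in Proposition \ref{proprigid}. A positive answer to the next question would remove all restrictions on the regular ring in Theorem \ref{main}, and so would complete the answer to Question \ref{que}.

\begin{ques}
Let $(R,\fm)$ be a ramified regular local ring, and let $X$ be a derived tensor product of torsion-free modules of noetherian type. Does $\hh^0_\fm(X)=0$ imply $\depth(X)\geq1$?
\end{ques}

\section{Applications and Examples}

We begin with tensor powers. Theorem \ref{main} identifies the exact power at which torsion appears.

\begin{cor}\label{corflat}
Let $R$ be a weakly unramified regular domain and let $M$ be an $R$-module of noetherian type that is not flat. Set
\[
\nu=\min\big\{\lceil\hgt(\fp)/c_\fp(M)\rceil\ \big|\ c_\fp(M)\geq1\big\}.
\]
Then $\nu\leq\dim(R)$. For $n\geq1$, the module $M^{\otimes n}$ is torsion-free if and only if $n<\nu$.
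\end{cor}

\begin{proof}
By (\ref{noeth})(ii) there is a prime $\fp$ with $c_\fp(M)\geq1$, and any such prime is nonzero. Hence $\nu$ is defined and $\nu\leq\dim(R)$. By Theorem \ref{main}, $M^{\otimes n}$ is torsion-free if and only if $n\,c_\fp(M)<\hgt(\fp)$ for all nonzero $\fp$. This is automatic when $c_\fp(M)\leq0$. At the other primes it says that $n<\lceil\hgt(\fp)/c_\fp(M)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmintro}]
Tensor powers of a flat module are flat, hence torsion-free. The converse follows from (\ref{unram}) and Corollary \ref{corflat}.
\end{proof}

Localizing Theorem \ref{thmintro} gives the following for every regular domain.

\begin{cor}
Let $R$ be a regular domain of finite Krull dimension and let $M$ be an $R$-module of noetherian type. Assume $M^{\otimes n}$ is torsion-free for some positive integer $n\geq\dim(R)$. Then $M_\fp$ is flat over $R_\fp$ whenever $R_\fp$ contains a field or is unramified.
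\end{cor}

Next we turn to pairs of modules. The first statement follows at once from Theorem \ref{main} and \eqref{eqdepth}.

\begin{cor}\label{corind}
Let $R$ be a weakly unramified regular domain and let $M$ and $N$ be $R$-modules of noetherian type. If $M\otimes_RN$ is torsion-free, then $M$ and $N$ are Tor-independent. If in addition $R$ is local, then
\[
\depth(M)+\depth(N)=\depth(R)+\depth(M\otimes_RN).
\]
\end{cor}

Using Proposition \ref{proprigid} in negative degrees, we extend Auslander's rigidity theorem \cite{Au} to the same class of modules.

\begin{cor}\label{corrigid}
Let $R$ be a weakly unramified regular domain and let $M$ and $N$ be $R$-modules of noetherian type. If $\Tor_i^R(M,N)=0$ for some $i\geq0$, then $\Tor_j^R(M,N)=0$ for all $j\geq i$.
\end{cor}

\begin{proof}
The case $i=0$ is contained in Corollary \ref{corind}. Let $i\geq1$, and set $X=M\Lt_RN$ and $H=\bigoplus_{j>i}\hh_j(X)$. Suppose $H\neq0$. After localizing at a prime minimal in the support of $H$, we may assume that $(R,\fm)$ is local and $H$ is $\fm$-power torsion. Then $\hh^{-i}_\fm(X)=0$ by \eqref{eqrows}.

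There are only two modules, so $s\leq2$ in (\ref{setup}), and $-i\leq\min\{0,1-s\}$. Proposition \ref{proprigid} gives $\hh^{-j}_\fm(X)=0$ for all $j>i$. By \eqref{eqrows} this says that $H=0$, a contradiction.
\end{proof}

We close with three examples. The first is a power series form of the standard example showing that the exponent in Theorem \ref{thmintro} cannot be lowered.

\begin{eg}\label{egsharp}
Let $(R,\fm)$ be a regular local ring of dimension $d\geq2$ that contains a field, with $\fm=(x_1,\dots,x_d)$. Put $g=x_1t_1+\dots+x_dt_d$ and $A=R[[t_1,\dots,t_d]]/(g)$.

For $\fp\neq\fm$, the element $g$ is nonzero in the domain $(R/\fp)[[t_1,\dots,t_d]]$, so $c_\fp(A)\leq0$. It is zero modulo $\fm$, so $c_\fm(A)=1$. Thus $A$ is not flat, while $A^{\otimes n}$ is torsion-free for $1\leq n\leq d-1$ by Corollary \ref{corflat}.
\end{eg}

The second example shows that the torsion we detect may be invisible in completed tensor products.

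\begin{eg}\label{egcurve}
Let $k$ be a field and $d\geq2$, and let $R$ be the localization of $k[x_1,\dots,x_d]$ at the origin. Choose algebraically independent series $f_1=t,f_2,\dots,f_d$ in $tk[[t]]$. Make $A=k[[t]]$ an $R$-algebra by $x_i\mapsto f_i$. Then $A$ is torsion-free, and $A_\fp=k((t))$ is flat over $R_\fp$ for all $\fp\neq\fm$. Since $c_\fm(A)=d-1$, Corollary \ref{corflat} shows that $A\otimes_RA$ has torsion.

We can compute it. The map $\widehat R\to A$ is surjective, and its kernel is generated by a regular sequence of length $d-1$. Hence $A\Lt_{\widehat R}A\simeq\bigoplus_j(\bigwedge^jA^{d-1})[j]$. By \eqref{eqrows} and \eqref{eqchange},
\[
T(A\otimes_RA)\cong\hh^0_\fm(A\Lt_{\widehat R}A)\cong\hh^1_\fm(A)^{d-1}\cong\big(k((t))/k[[t]]\big)^{d-1}.
\]
On the other hand, every completed tensor power of $A$ over $R$ is isomorphic to $A$, and so is torsion-free.
\end{eg}

Finally, Theorem \ref{thmintro} and Proposition \ref{proprigid} fail for arbitrary torsion-free modules, already in dimension three.

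\begin{eg}\label{egZ}
Let $(R,\fm)$ be a regular local ring of dimension three, with $\fm=(x,y,z)$. The \v Cech complex provides an exact sequence
\[
0\to Z\to R[1/xyz]\to\hh^3_\fm(R)\to0 .
\]
The module $Z$ is torsion-free, and $Z_\fp$ is flat for $\fp\neq\fm$. Moreover
\[
\RG_\fm(Z)\simeq\hh^3_\fm(R)[-1]\simeq\RG_\fm(R)[2].
\]
Thus $c_\fm(Z)=2$, and $Z$ is not flat.

Let $X$ be the $n$th derived tensor power of $Z$. Then $\RG_\fm(X)\simeq\RG_\fm(R)[2n]$, whose cohomology lies in the single odd degree $3-2n$. By \eqref{eqrows},
\[
T(Z^{\otimes n})\cong\hh^0_\fm(X)=0\quad\text{for every }n\geq1 .
\]
So all tensor powers of the trivial extension $R\ltimes Z$ are torsion-free, although this algebra is not flat over $R$. The word ``noetherian'' therefore cannot be omitted from Question \ref{que}.
\end{eg}

\begin{thebibliography}{99}

\bibitem{ABM} J. Adamus, E. Bierstone and P. D. Milman, \emph{Geometric Auslander criterion for flatness}, Amer. J. Math. \textbf{135} (2013), 125--142.

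\bibitem{Au} M. Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. \textbf{5} (1961), 631--647.

\bibitem{AI} L. L. Avramov and S. B. Iyengar, \emph{Detecting flatness over smooth bases}, J. Algebraic Geom. \textbf{22} (2013), 35--47; arXiv:1002.3652.

\bibitem{CST} O. Celikbas, A. Sadeghi and R. Takahashi, \emph{Bounds on depth of tensor products of modules}, J. Pure Appl. Algebra \textbf{219} (2015), 1670--1684.

\bibitem{DG} W. G. Dwyer and J. P. C. Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002), 199--220.

\bibitem{FI} H.-B. Foxby and S. Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), 119--137.

\bibitem{GK} A. Galligo and M. Kwieci\'nski, \emph{Flatness and fibred powers over smooth varieties}, J. Algebra \textbf{232} (2000), 48--63.

\bibitem{GM} J. P. C. Greenlees and J. P. May, \emph{Derived functors of $I$-adic completion and local homology}, J. Algebra \textbf{149} (1992), 438--453.

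\bibitem{Ha} R. Hartshorne, \emph{Local cohomology} (a seminar given by A. Grothendieck), Lecture Notes in Math. \textbf{41}, Springer, 1967.

\bibitem{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules, rigidity and local cohomology}, Math. Scand. \textbf{81} (1997), 161--183.

\bibitem{Li} S. Lichtenbaum, \emph{On the vanishing of Tor in regular local rings}, Illinois J. Math. \textbf{10} (1966), 220--226.

\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math. \textbf{8}, Cambridge Univ. Press, 1986.

\bibitem{Se} J.-P. Serre, \emph{Local algebra}, Springer Monographs in Mathematics, Springer, 2000.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem{Va} W. V. Vasconcelos, \emph{Flatness testing and torsionfree morphisms}, J. Pure Appl. Algebra \textbf{122} (1997), 313--321.

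\end{thebibliography}

\end{document}
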